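\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[$k$-NN rule and a second moment bound]
{Universal consistency of the $k$-NN rule and Nagata dimension:
a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $k$ nearest neighbour rule, with distance ties
broken uniformly at random, is universally consistent in separable metric
spaces of sigma-finite Nagata dimension. The known proofs use either a
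differentiation theorem for measures or a covering inequality of
Hardy--Littlewood type, since Stone's geometric lemma fails in the presence of
ties. We show that Stone's lemma remains true in mean square. This follows by
integrating a pointwise form of Nagata's condition, and tied distances need no
separate treatment.

\medskip\noindent
\textsc{R\'esum\'e.}
Nous donnons une preuve courte de la consistance universelle de la r\`egle des
$k$ plus proches voisins dans les espaces m\'etriques s\'eparables de dimension
de Nagata sigma-finie, les ex \ae quo \'etant d\'epartag\'es au hasard. Elle
repose sur une version en moyenne quadratique du lemme de Stone, obtenue en
int\'egrant la condition de Nagata.
\end{abstract}

\maketitle

\section*{Introduction}

The $k$ nearest neighbour rule labels a point by a vote among the $k$ closest
points of a labelled $n$-sample. Stone \cite{stone} proved that in Euclidean
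space its error tends to the Bayes error for every distribution of the data,
provided $k\to\infty$ and $k/n\to0$. His geometric lemma says that a point is
among the $k$ nearest neighbours of at most $Ck$ others. As a result, a small
set on which the regression function behaves badly has little effect on the
vote.

The conclusion of Stone's theorem holds in every separable metric space of
sigma-finite dimension in the sense of Nagata, when distance ties are broken
uniformly at random. Pestov \cite{pestov} has shown that no other complete
separable space has this property. We know of two proofs of the positive result.

The first is due to C\'erou and Guyader \cite{CG}, who deduced consistency from
the Lebesgue--Besicovitch differentiation property (see
\cite[Sect.~2.3]{pestov} for the corrected statement). That property is supplied
by a theorem of Preiss \cite{preiss}, proved in detail by Assouad and Quentin de
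Gromard \cite{AQ}.

The second, by Collins, Kumari and Pestov \cite{CKP}, stays close to Stone's
argument. These authors show that with ties the geometric lemma is false, even
in dimension zero, and replace it with a covering inequality of
Hardy--Littlewood type on the sample. After a symmetrization, they apply this
inequality both to open and to closed balls, combine the two estimates to
account for the ties, and distinguish two cases according to the proportion of
bad neighbours.

More is known when ties have probability zero. Kumari and Pestov \cite{KP} prove
strong consistency in that case. Under the same assumption, Gy\"orfi, Pestov,
Walk and Weiss \cite{GPWW} study the density of the law of a randomly chosen
nearest neighbour. They show that a uniform $L^2$ bound on this density suffices
for consistency, and that the density is even uniformly bounded if the space has
finite Nagata dimension on the scale $+\infty$.

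The purpose of this note is to prove the full theorem, ties included, by
establishing a local $L^2$ bound directly. The idea is as follows. Let $p(x,y)$
be the density of passing from $x$ to a random nearest neighbour $y$. Whether or
not there are ties, $p(x,y)$ is a non-increasing function of $d(x,y)$. Nagata's
condition says that among any $\delta+2$ points near $y$ there are two, $x$ and
$z$, with $d(x,z)\leq d(x,y)$. For such a pair,
\[
p(x,y)\,p(z,y)\leq p(x,z)\,p(z,y).
\]
On the left are two steps arriving at $y$, which is what the second moment
counts. On the right are two consecutive steps of a Markov chain, and these have
total mass one. This is the whole geometric part of the proof
(Lemma~\ref{l:main}). No maximal inequality, differentiation theorem or
selection of balls from the sample is involved.

Several ingredients are borrowed. The overall scheme is Stone's, and the use of
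the neighbour density and of its $L^2$ norm appears in \cite{GPWW}. Squaring an
averaging operator and estimating the resulting kernel is the $TT^\ast$ method
of Kolmogorov, Seliverstov and Plessner (see \cite{LMS}). The passage from
$(\delta+2)$-tuples to pairs is the usual averaging argument of Tur\'an-type
problems. A bound like ours could also be reached by interpolation and duality
from a weak type maximal inequality, such as that of Aldaz \cite{aldaz}. What we
believe to be new is the direct proof of Lemma~\ref{l:main}, and its use to
dispose of ties. The remaining steps are standard, and all of them are proved
below.

\section{Setting for statistical learning}

Throughout, $(\Omega,d)$ is a separable metric space, not necessarily complete.
Let $(X,Y)$, $(X_1,Y_1),(X_2,Y_2),\ldots$ be independent random elements of
$\Omega\times\{0,1\}$ with a common Borel law. Write $\mu$ for the law of $X$,
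and $\eta\colon\Omega\to[0,1]$ for a Borel version of the regression function
$P[Y=1\mid X=x]$. The error of a Borel classifier $g\colon\Omega\to\{0,1\}$ is
$\err(g)=P[g(X)\neq Y]$, and the Bayes error is $\ell^\ast=\inf_g\err(g)$.

To break distance ties, take independent uniform variables $Z_1,Z_2,\ldots$ in
$[0,1]$, independent of the data. Let $1\leq k=k_n\leq n$. Given $x\in\Omega$,
sort the indices $1,\ldots,n$ by the lexicographic order of the pairs
$(d(x,X_i),Z_i)$, which are almost surely distinct. Denote by $N_n(x)$ the set
of the first $k$ indices, and put
\[
\eta_n(x)=\frac1k\sum_{i\in N_n(x)}Y_i .
\]
The \emph{$k$-NN classifier} $g_n$ equals $1$ where $\eta_n>1/2$ and $0$ where
$\eta_n<1/2$. Voting ties are settled in any measurable way. The error
$\err(g_n)$ is a random variable, depending on the sample and the tie-breaking.
The rule is \emph{universally consistent} if $\err(g_n)\to\ell^\ast$ in
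probability for every law of $(X,Y)$. As $\err(g_n)\geq\ell^\ast$, it suffices
that $\E\err(g_n)\to\ell^\ast$.

Let $X'_n$ be a \emph{random neighbour} of $X$. This means that $X'_n=X_J$,
where, given all the variables above, $J$ is uniformly distributed in $N_n(X)$.
We recall two classical facts. The first removes the labels from the problem
(cf.\ \cite[Ch.~2 and~6]{DGL}).

\begin{prpstn}\label{p:reduction}
$\E\err(g_n)-\ell^\ast\leq 2\,\E\abs{\eta(X'_n)-\eta(X)}+1/\sqrt k$.
\end{prpstn}

\begin{proof}
Put $g^\ast=\one_{\{\eta>1/2\}}$. Every classifier $g$ satisfies
\[
\err(g)-\err(g^\ast)=\int_{\{g\neq g^\ast\}}\abs{2\eta-1}\,d\mu ,
\]
so $\err(g^\ast)=\ell^\ast$. Where $g_n\neq g^\ast$, the number $1/2$ lies
between $\eta$ and $\eta_n$. Hence
$\E\err(g_n)-\ell^\ast\leq2\,\E\abs{\eta_n(X)-\eta(X)}$. Given $X$ and all the
$X_i$ and $Z_i$, the labels $Y_i$ are independent. So $\eta_n(X)$ has
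conditional mean $k^{-1}\sum_{i\in N_n(X)}\eta(X_i)$ and conditional variance at
most $1/(4k)$. By the Cauchy--Schwarz and triangle inequalities,
\[
\E\abs{\eta_n(X)-\eta(X)}\leq\frac1{2\sqrt k}
+\E\,\frac1k\sum_{i\in N_n(X)}\abs{\eta(X_i)-\eta(X)} ,
\]
and the last term equals $\E\abs{\eta(X'_n)-\eta(X)}$.
\end{proof}

\begin{lmm}[Cover and Hart \cite{CH}]\label{l:CH}
If $k/n\to0$, then $P[d(X,X'_n)\geq t]\to0$ for every $t>0$.
\end{lmm}

\begin{proof}
Cover $\Omega$ with countably many balls of radius $t/3$. Almost every $x$
belongs to one of them, $B$, with $\mu(B)>0$. By the law of large numbers, with
probability tending to one $B$ contains $X_i$ for at least $k$ indices
$i\leq n$. In that case $d(x,X_i)<t$ for all $i\in N_n(x)$. Now integrate in
$x$, using bounded convergence.
\end{proof}

\section{Nagata dimension}

We use the same definition as \cite{CKP}, which follows Preiss \cite{preiss}.

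\begin{dfntn}
Let $\delta\geq0$ be an integer and $s\in(0,+\infty]$. A set $A\subseteq\Omega$
has \emph{Nagata dimension $\leq\delta$ in $\Omega$ on the scale $s$} if, from
any finite family of closed balls of $\Omega$ with centres in $A$ and radii
$<s$, one can extract a subfamily that covers all the centres and covers no
point of $\Omega$ more than $\delta+1$ times. The space $\Omega$ is
\emph{sigma-finite dimensional} if it is a countable union of such sets, with
$\delta$ and $s$ allowed to vary from set to set.
\end{dfntn}

Only the following well-known consequence is needed (cf.\ \cite{CKP}). We state
it for the closure of $A$ because $A$ need not be measurable.

\begin{lmm}\label{l:nagata}
Let $F$ be the closure of a set $A$ of Nagata dimension $\leq\delta$ in $\Omega$
on the scale $s$. If $y\in\Omega$ and $x_1,\ldots,x_{\delta+2}\in F$ are at
distance $<s$ from $y$, then $d(x_i,x_j)\leq d(x_i,y)$ for some $i\neq j$.
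\end{lmm}

\begin{proof}
Otherwise $d(x_i,y)<\min\{s,d(x_i,x_j)\}$ for all $i\neq j$. These strict
inequalities survive a small displacement of the points $x_i$, so we may assume
that all $x_i$ lie in $A$. The closed ball with centre $x_i$ and radius
$d(x_i,y)$ contains no $x_j$ with $j\neq i$. A subfamily of these balls covering
the centres must therefore keep all $\delta+2$ of them. They all contain $y$, a
contradiction.
\end{proof}

\section{Distance ties}

Two points equally far from $x$ have the same chance of being selected as its
neighbours, and a closer point has at least as good a chance. We need to know
nothing else about the tie-breaking.

\begin{dfntn}
An \emph{averaging kernel} is a bounded Borel function
$p\colon\Omega\times\Omega\to[0,\infty)$ such that, for all $x,y,z\in\Omega$,
\begin{enumerate}
\item[(K1)] $d(x,z)\leq d(x,y)$ implies $p(x,y)\leq p(x,z)$;
\item[(K2)] $\int p(x,\cdot)\,d\mu\leq1$.
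\end{enumerate}
\end{dfntn}

\begin{lmm}\label{l:kernel}
The pair $(X,X'_n)$ has a density $p_n$ with respect to $\mu\otimes\mu$ that is
an averaging kernel.
\end{lmm}

\begin{proof}
Let $p_n(x,y)$ be $n/k$ times the probability that fewer than $k$ of the pairs
$(d(x,X_i),Z_i)$, $2\leq i\leq n$, precede the pair $(d(x,y),Z_1)$. This
function is bounded, and it is Borel by Fubini's theorem. Replacing $y$ with a
point no farther from $x$ creates no new predecessors, which gives (K1). The
pairs $(X_i,Z_i)$ are i.i.d., so for every $x$ and every bounded Borel function
$h$,
\[
\E\,\frac1k\sum_{i\in N_n(x)}h(x,X_i)
=\frac nk\,\E\bigl[h(x,X_1)\one_{\{1\in N_n(x)\}}\bigr]
=\int h(x,y)\,p_n(x,y)\,d\mu(y).
\]
Taking $h=1$ gives (K2). Integrating in $x$ shows that $p_n$ is the density of
$(X,X'_n)$.
\end{proof}

\section{From Stone to Kolmogorov--Seliverstov}

The function $w$ in the next lemma is the total weight that a point $y$ receives
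from the points of $F$. Stone's lemma corresponds to a bound on the supremum of
$w$.

\begin{lmm}[Stone's lemma in mean square]\label{l:main}
Let $F$, $\delta$ and $s$ be as in Lemma~\ref{l:nagata}. Let $p$ be an averaging
kernel with $p(x,y)=0$ whenever $d(x,y)\geq s$, and put
$w(y)=\int_Fp(x,y)\,d\mu(x)$. Then
\[
\int w^2\,d\mu\leq(\delta+1)(\delta+2).
\]
\end{lmm}

\begin{proof}
Put $m=\delta+2$ and fix $y\in\Omega$. For all $x_1,\ldots,x_m\in F$,
\begin{equation}\label{eq:key}
\prod_{l=1}^mp(x_l,y)\;\leq\;\sum_{i\neq j}p(x_i,x_j)\prod_{l\neq i}p(x_l,y),
\end{equation}
where the sum is over ordered pairs. Indeed, if the left side is not zero, then
all $x_l$ are at distance $<s$ from $y$. Lemma~\ref{l:nagata} and (K1) give a
pair $i\neq j$ with $p(x_i,y)\leq p(x_i,x_j)$, and the corresponding term of the
sum is already as large as the left side.

Integrating \eqref{eq:key} over $F^m$ with respect to $\mu^{\otimes m}$, we get
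\[
w(y)^m\leq m(m-1)\,v(y)\,w(y)^{m-2},\qquad
v(y)=\int_F\!\int_Fp(x,z)\,p(z,y)\,d\mu(x)\,d\mu(z).
\]
Since $w(y)$ is finite, it follows that $w(y)^2\leq m(m-1)\,v(y)$. Finally,
$\int v\,d\mu\leq1$: integrate first in $y$ and then in $z$, using (K2) each
time.
\end{proof}

\begin{thrm}\label{t:main}
Let $\Omega$ be a separable metric space that is sigma-finite dimensional in the
sense of Nagata. If $k\to\infty$ and $k/n\to0$ as $n\to\infty$, then the $k$-NN
rule with uniform distance tie-breaking is universally consistent in $\Omega$.
\end{thrm}

\begin{proof}
Put $\Delta_n=\abs{\eta(X'_n)-\eta(X)}\leq1$. By Proposition~\ref{p:reduction},
it is enough to show that $\E\Delta_n\to0$.

Let $F$, $\delta$ and $s$ be as in Lemma~\ref{l:nagata}. Take $0<t<s$ and a
function $\psi\colon\Omega\to[0,1]$ with a finite Lipschitz constant $L$, and
write $f=\abs{\eta-\psi}$. On the event $G=\{X\in F,\ d(X,X'_n)<t\}$ we have
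\[
\Delta_n\leq f(X'_n)+Lt+f(X).
\]
The function $p(x,y)=p_n(x,y)\one_{\{d(x,y)<t\}}$ is again an averaging kernel,
and Lemma~\ref{l:main} applies to it. By Lemma~\ref{l:kernel} and the
Cauchy--Schwarz inequality in $L^2(\mu)$,
\[
\E\bigl[f(X'_n)\one_G\bigr]=\int fw\,d\mu\leq(\delta+2)\norm{f}_2 .
\]
As $\E f(X)\leq\norm f_2$, we obtain
\[
\E\bigl[\Delta_n\one_{\{X\in F\}}\bigr]
\leq(\delta+3)\norm{\eta-\psi}_2+Lt+P[d(X,X'_n)\geq t].
\]
Let $n\to\infty$ (Lemma~\ref{l:CH}), then $t\to0$, and then $\psi\to\eta$ in
$L^2(\mu)$ (see the Appendix). This shows that
$\E[\Delta_n\one_{\{X\in F\}}]\to0$.

By hypothesis, $\Omega$ is the union of a sequence $F_1,F_2,\ldots$ of such sets
$F$. Hence, for every $M$,
\[
\limsup_{n\to\infty}\E\Delta_n
\leq\mu\bigl(\Omega\setminus(F_1\cup\dots\cup F_M)\bigr),
\]
and the right side tends to zero as $M\to\infty$.
\end{proof}

\section*{Appendix: Lipschitz approximation}

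For completeness, we check the standard fact that a Borel function
$\eta\colon\Omega\to[0,1]$ is a limit in $L^2(\mu)$ of Lipschitz functions with
values in $[0,1]$.

Let $H$ be the closure in $L^2(\mu)$ of the vector space of bounded Lipschitz
functions. The indicator of a non-empty closed set $C$ lies in $H$, being the
bounded pointwise limit of $\max\{0,1-j\,d(\cdot,C)\}$ as $j\to\infty$. The
Borel sets whose indicators lie in $H$ form a Dynkin system. It contains the
closed sets, and therefore all Borel sets. Thus $H=L^2(\mu)$. Truncating a
Lipschitz function to $[0,1]$ keeps it Lipschitz and does not increase its
distance to $\eta$.

\section*{Concluding remarks}

Lemma~\ref{l:main} cannot be strengthened to a bound on the supremum of $w$, and
its constant is optimal for $\delta=0$. Both facts can be seen from a variant of
the harmonic series example of \cite{CKP}. Give $\Omega=F=\{1,\ldots,N\}$ the
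uniform measure and the distance $d(i,j)=\max\{i,j\}$ for $i\neq j$. This is an
ultrametric, so we can take $\delta=0$ and $s=+\infty$. For the averaging kernel
$p(i,j)=(N/i)\one_{\{j\leq i\}}$ we have $w(j)=\sum_{i=j}^N1/i$. Therefore
$w(1)\to\infty$ as $N\to\infty$, while
\[
\int w^2\,d\mu=\frac1N\sum_{i,i'=1}^N\frac1{\max\{i,i'\}}
=2-\frac1N\sum_{i=1}^N\frac1i\longrightarrow2 .
\]

Some localization, like our restriction to $x\in F$ and $d(x,y)<t$, is also
necessary. It follows from \cite[Cor.~2 and Prop.~1]{GPWW} that in a
sigma-finite dimensional space the densities of the $X'_n$ themselves can be
unbounded in $L^2(\mu)$.

The assumption $k\to\infty$ served only to remove the term $1/\sqrt k$ in
Proposition~\ref{p:reduction}. The convergence
$\E\abs{\eta(X'_n)-\eta(X)}\to0$ holds whenever $k/n\to0$, in particular for
$k=1$.

\end{document}
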